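\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{problem}[theorem]{Problem}

\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\T{{\mathbb T}}
\def\E{{\mathbb E}}

\begin{document}

\title{On the perfection of near-cocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every adapted near-cocycle over the Wiener shift, on an
uncountable standard Borel space, has a version that satisfies the
cocycle identity everywhere. The exceptional sets may depend on the
initial point. We also show that semilinear stochastic evolution
equations with Lipschitz coefficients always generate measurable
random dynamical systems.
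\end{abstract}

\maketitle

\section{Introduction}

{\bf (A)} Fix a standard Borel space $X$ and a probability space
$(\Omega,\mathcal F,P)$ carrying a jointly measurable semiflow
$(\theta_t)_{t\geq 0}$. For a measurable map
$\varphi:[0,\infty)\times\Omega\times X\to X$, consider the identities
\begin{equation}\label{cocycle}
\varphi(0,\omega,x)=x,\qquad
\varphi(s+t,\omega,x)=\varphi(t,\theta_s\omega,\varphi(s,\omega,x)).
\end{equation}
If they hold for all $s,t,\omega,x$, then $\varphi$ is a {\it cocycle}.
When $\theta$ preserves $P$, a cocycle is also called a {\it measurable
random dynamical system}, see \cite{arnold}. We call $\varphi$ a {\it
near-cocycle} if for each fixed $s,t,x$ the identities hold almost
surely. A {\it version} of $\varphi$ is a measurable map $\psi$ such
that $\psi(t,\cdot,x)=\varphi(t,\cdot,x)$ a.s.\ for each $t$ and $x$.

The main example of $\theta$ is the {\it Wiener shift}. Here $I$ is a
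nonempty countable set, $\Omega$ is the space of continuous paths
$\omega:[0,\infty)\to\R^I$ with $\omega(0)=0$, the coordinates are
independent Brownian motions under $P$, and
$\theta_t\omega=\omega(t+\cdot)-\omega(t)$. Let $\mathcal F_t$ be
generated by $\omega|_{[0,t]}$ and the null sets. We say that $\varphi$
is {\it adapted} if every $\varphi(t,\cdot,x)$ is
$\mathcal F_t$-measurable. Our subject is the following question.

\begin{question}[``The perfection problem'']\label{mainquestion}
Suppose $X$ is uncountable, for instance a Banach space. Does every
adapted near-cocycle on $X$ over the Wiener shift have a version which
is a cocycle?
\end{question}

The difficulty is that the null sets in \eqref{cocycle} depend on $x$,
and that no continuity in $x$ is available to merge them. The answer is
nevertheless positive.

\begin{theorem}\label{mainthm1}
Every adapted near-cocycle over the Wiener shift, on an uncountable
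standard Borel space, has a version which is a cocycle.
\end{theorem}

\bigskip

{\bf (B)} Question \ref{mainquestion} arises from stochastic partial
differential equations. A well-posed equation is solved for one initial
condition at a time, and uniqueness of solutions yields only a
near-cocycle. In finite dimensions Kolmogorov's continuity theorem
removes the dependence of the null sets on $x$, but in infinite
dimensions it does not apply. Whether It\^o equations with general
multiplicative noise generate random dynamical systems has therefore
been a long-standing problem; see the introductions of \cite{gls} and
\cite{hn}.

The standard setting is the equation
\begin{equation}\label{spde}
d\xi=(A\xi+F(\xi))\,dt+B(\xi)\,dW,\qquad \xi_0=x,
\end{equation}
in an infinite dimensional separable Hilbert space $H$. Here $W$ is the
cylindrical Wiener process on $U=\ell^2(I)$ given by the coordinates of
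$\omega$, the operator $A$ generates a $C_0$-semigroup $(T_t)$, the map
$F:H\to H$ is Lipschitz, and $B:H\to\mathcal L(U,H)$ is strongly
continuous. We assume that there are $K$ and $\delta\in[0,1/2)$ such
that for $0<t\leq 1$ the Hilbert--Schmidt norms satisfy
\begin{equation}\label{hs}
\begin{aligned}
\|T_tB(x)\|_{HS}&\leq Kt^{-\delta}(1+\|x\|),\\
\|T_t(B(x)-B(y))\|_{HS}&\leq Kt^{-\delta}\|x-y\|.
\end{aligned}
\end{equation}
This covers every Lipschitz map $B$ into the Hilbert--Schmidt operators
($\delta=0$). It also covers the heat equation on an interval with
space-time white noise multiplied by a bounded Lipschitz function of
the solution ($\delta=1/4$). For these equations we obtain more than a
version: the whole solution path is preserved.

\begin{theorem}\label{mainthm2}
Under these assumptions, \eqref{spde} generates a measurable random
dynamical system on $H$. That is, there is a Borel cocycle $\psi$ over
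the Wiener shift such that for every $x\in H$ the process
$\psi(\cdot,\cdot,x)$ is indistinguishable from the mild solution
starting at $x$. Moreover, every trajectory
$t\mapsto\psi(t,\omega,x)$ is continuous on $(0,\infty)$.
\end{theorem}

Restricting paths to $[0,\infty)$ turns $\psi$ into a cocycle over the
two-sided Wiener shift.

We do not claim that $\psi$ is continuous in $x$, as the theory of
random attractors usually requires. In this generality that is known to
be false. In Skorokhod's example $d\xi^k=\xi^k\,dW^k$ on $\ell^2$ (see
\cite[Chapter 9]{dz}), the solution at time $1$ starting from $e_k/n$
is $\exp(W^k_1-1/2)e_k/n$. So every version is a.s.\ unbounded on each
neighbourhood of $0$.

\bigskip

{\bf (C)} Theorem \ref{mainthm1} is a special case of a result in which
the noise is arbitrary. Let $\T$ be either $[0,\infty)$ or a locally
compact second countable group, acting measurably on
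$(\Omega,\mathcal F)$ by $\theta$. For a group, replace $0$ by the
identity and $s+t$ by $ts$ in \eqref{cocycle}. We do not require that
$\theta$ preserve $P$. Call a measurable $u:\Omega\to\R$ a {\it marker}
for $\varphi$ if, for all $t$ and $x$, the random variable
$u\circ\theta_t$ has no atoms and is independent of
$\varphi(t,\cdot,x)$.

\begin{theorem}\label{mainthm3}
Let $X$ be an uncountable standard Borel space, and let
$\varphi:\T\times\Omega\times X\to X$ and $u:\Omega\to\R$ be
measurable. Then there is a cocycle $\psi$ which is a version of
$\varphi$ for every probability measure $P$ under which $\varphi$ is a
near-cocycle and $u$ is a marker.
\end{theorem}

For an adapted near-cocycle over the Wiener shift, any coordinate of
$\omega(1)$ is a marker, and Theorem \ref{mainthm1} follows. In general
a marker exists after adjoining one independent uniform random
variable, on which $\theta$ acts trivially.

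\begin{corollary}\label{flows}
Let $X$ be an uncountable standard Borel space and let
$\varphi_{s,t}(\omega,x)\in X$, $s\leq t$, be jointly measurable.
Suppose that for each $r\leq s\leq t$ and each $x$, almost surely
$\varphi_{s,s}(x)=x$ and
$\varphi_{r,t}(x)=\varphi_{s,t}(\varphi_{r,s}(x))$. Then on
$\Omega\times[0,1]$ there is a jointly measurable version of $\varphi$
for which these identities hold everywhere.
\end{corollary}

\begin{proof}
Apply Theorem \ref{mainthm3} on $\R\times\Omega\times[0,1]$ to the map
$(t,(s,\omega,v),x)\mapsto\varphi_{s,s+t}(\omega,x)$, with
$\theta_t(s,\omega,v)=(s+t,\omega,v)$ and $u(s,\omega,v)=v$. The same
$\psi$ serves for all the measures $\delta_s\times P\times\mathrm{Leb}$.
\end{proof}

\bigskip

{\bf (D)} The classical perfection theorems of Arnold and Scheutzow
\cite{as} and of Kager and Scheutzow \cite{ks} start from exceptional
sets that do not depend on $x$. They settle the finite dimensional
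analogue of Theorem \ref{mainthm2}. In infinite dimensions, cocycles
have been constructed for noise of a special form \cite{flandoli,mzz},
and by rough path methods for sufficiently regular diffusion
coefficients \cite{gls,hn}. For singular delay equations they have been
constructed on a state space that varies with $\omega$ \cite{grs}.
Where they apply, these results also give continuity in $x$.

Corollary \ref{flows} belongs to a parallel line of work on non-smooth
stochastic flows. The flows of Darling \cite{darling} satisfy the
composition law identically but are not shown to be measurable. Those
of Le Jan and Raimond \cite{ljr} are measurable but satisfy it only
almost surely. Riabov \cite{riabov} and Raimond and Riabov \cite{rr}
obtained both properties, together with continuous trajectories, under
further hypotheses that cover coalescing flows on the line and on
metric graphs. To our knowledge, no general perfection theorem with
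exceptional sets depending on $x$ was known.

Our method comes from T\"ornquist's theorem \cite{tornquist} that
near-actions of groups of size at most $\aleph_1$ can be realized by
Borel automorphisms. He sets aside a null set, fills it with copies of
universal shift actions, and lets this {\it reservoir} absorb the
points at which the action goes wrong. That idea, the terms reservoir
and master action, and the argument of Lemma \ref{rearrange} are his.
We change two things. No fixed nonempty set is negligible for all
initial points at once, so our reservoir moves with $\omega$. And
integration over time replaces his transfinite induction, so no
hypothesis on the continuum is needed.

Three other ideas are borrowed. Coding a point by its orbit function
goes back to Mackey \cite{mackey}. Essential limits were used for
perfection by Walsh \cite{walsh} and in \cite{as,ks}. Comparing a path
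with solutions restarted along it is the basis of Shaposhnikov's proof
\cite{shaposhnikov} of Davie's uniqueness theorem.

\bigskip

{\bf (E)} Theorem \ref{mainthm3} is proved in \S 2. In \S 3 we give a
criterion for preserving entire paths and deduce Theorem
\ref{mainthm2}. Some remaining questions are collected in \S 4.

\section{Proof of the main theorem}

Throughout this section $\T,\theta,\varphi$ and $u$ are as in Theorem
\ref{mainthm3}. We call $P$ {\it admissible} if under $P$ the map
$\varphi$ is a near-cocycle and $u$ is a marker. None of the objects
constructed below depends on $P$. By the Borel isomorphism theorem we
may take $X=[0,1]$. When $\T=[0,\infty)$, the product $ts$ means $t+s$.

We first build the reservoir.

\begin{lemma}\label{reservoir}
Let $Z$ be an uncountable standard Borel space. There are a measurable
set $R\subseteq\Omega\times X$ and measurable maps
$\rho:\Omega\times Z\to X$ and $\kappa:X\to Z$ such that:
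\begin{enumerate}[(i)]
\item $\rho(\omega,\cdot)$ is a bijection of $Z$ onto the section
$R_\omega$, with inverse $\kappa|_{R_\omega}$;
\item if $P$ is admissible then for all $t$ and $x$, almost surely
$x\notin R_\omega$ and $\varphi(t,\omega,x)\notin R_{\theta_t\omega}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a Borel isomorphism $(\pi,\kappa):X\to\R\times Z$. Let
$R_\omega=\{x:\pi(x)=u(\omega)\}$, and let $\rho(\omega,z)$ be the
point with coordinates $(u(\omega),z)$. Then (i) is clear. For (ii),
note that a random variable without atoms is a.s.\ different from any
random variable independent of it. Apply this to $u$ and the constant
$\pi(x)$, and to $u\circ\theta_t$ and $\pi(\varphi(t,\cdot,x))$.
\end{proof}

When $\T$ is a group the maps $\psi(t,\omega,\cdot)$ have to be
bijections, and we will need to make room in the reservoir. Let
$\N=\{0,1,\ldots\}$.

\begin{lemma}[``Rearrangement'']\label{rearrange}
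Suppose $Z=Y\times\N$ in Lemma \ref{reservoir}, with $Y$ standard
Borel. Let $j_\omega:X\setminus R_\omega\to Y$ be injections with
images $J_\omega$. Assume that $j_\omega(x)$, the relation
$y\in J_\omega$, and $j_\omega^{-1}(y)$ are jointly measurable. Then
there are bijections $C_\omega:X\to Z$, jointly measurable together
with their inverses, such that $C_\omega(x)=(j_\omega(x),0)$ for
$x\notin R_\omega$.
\end{lemma}

\begin{proof}
It remains to define $C_\omega$ on $R_\omega$. Put
$$
C_\omega(\rho(\omega,(y,n)))=
\begin{cases}
(y,n+1) & \text{if } y\in J_\omega,\\
(y,n) & \text{otherwise.}
\end{cases}
$$
This maps $R_\omega$ bijectively onto $Z\setminus(J_\omega\times\{0\})$.
Both $C_\omega$ and its inverse are defined by measurable cases.
\end{proof}

\subsection{The master action}

Fix a probability measure $m$ on $\T$ equivalent to Lebesgue or Haar
measure. Let $L$ be the set of Borel functions $\gamma:\T\to[0,1]$
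modulo $m$-null sets. With the metric of $L^1(m)$ it is an uncountable
Polish space. The {\it master action} of $\T$ on $L$ is the shift
$$
(S_s\gamma)(t)=\gamma(ts).
$$
It is well defined, because null sets pull back to null sets under
$t\mapsto ts$, and $S_{ts}=S_tS_s$ holds without exception.

\begin{lemma}[Folklore]\label{folklore}
\begin{enumerate}[(i)]
\item There is a Borel map $(\gamma,t)\mapsto\gamma(t)$ on
$L\times\T$ which selects a representative of each $\gamma\in L$.
\item If $\Xi$ is a measurable space and $f:\T\times\Xi\to[0,1]$ is
measurable, then $\xi\mapsto f(\cdot,\xi)$ is measurable as a map into
$L$.
\item The map $(s,\gamma)\mapsto S_s\gamma$ is Borel.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), take increasing finite algebras generating the Borel sets of
$\T$. Let $\gamma(t)$ be the upper limit of the averages of $\gamma$
over the atoms containing $t$, with average $0$ on null atoms, and use
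martingale convergence. For (ii), the distance from $f(\cdot,\xi)$ to a
fixed element of $L$ is measurable by Fubini's theorem, and $L$ is
separable. Finally (iii) follows from (i) and (ii).
\end{proof}

Let $\Gamma(\omega,x)\in L$ be the class of
$t\mapsto\varphi(t,\omega,x)$. The map $\Gamma$ is measurable by Lemma
\ref{folklore}. If $P$ is admissible, then Fubini's theorem applied to
\eqref{cocycle} in the variables $(t,\omega)$ shows that for all $s$
and $x$,
\begin{equation}\label{equivariant}
S_s\Gamma(\omega,x)=\Gamma(\theta_s\omega,\varphi(s,\omega,x))
\quad\text{a.s.}
\end{equation}

The plan is to let every point carry a code in $L$ for its future, and
to move the codes by the master action. At each time we try to read off
the position of the point from its code. If the position we find does
not carry the right code, the point is placed in the reservoir, where
every code is available.

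\begin{proof}[Proof of Theorem \ref{mainthm3}]
We treat the two kinds of time separately.

\medskip

Case 1: $\T=[0,\infty)$.

\medskip

Apply Lemma \ref{reservoir} with $Z=L$, and define the code of $x$ at
$\omega$ by
$$
C(\omega,x)=
\begin{cases}
\kappa(x) & \text{if } x\in R_\omega,\\
\Gamma(\omega,x) & \text{otherwise.}
\end{cases}
$$
Thus $C(\omega,\rho(\omega,\gamma))=\gamma$ for all $\omega$ and
$\gamma$. For $t>0$ let
$$
e(t,\omega,\gamma)=\limsup_{n\to\infty}\;
n\int_0^{1/n}\varphi\bigl(r,\theta_{t-r}\omega,\gamma(t-r)\bigr)\,dr,
$$
where $n$ runs over the integers greater than $1/t$. This is a
measurable map into $[0,1]=X$. It does not depend on the representative
of $\gamma$, and for $s\geq0$ we have
$e(t,\theta_s\omega,S_s\gamma)=e(s+t,\omega,\gamma)$, since the two
integrals agree for $n>1/t$. Now put
$$
D(t,\omega,\gamma)=
\begin{cases}
e(t,\omega,\gamma) &
 \text{if } C(\theta_t\omega,e(t,\omega,\gamma))=S_t\gamma,\\
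\rho(\theta_t\omega,S_t\gamma) & \text{otherwise.}
\end{cases}
$$
Then $D$ is measurable, and for all $t>0$, $s\geq0$, $\omega$ and
$\gamma$,
\begin{equation}\label{decode}
\begin{aligned}
C(\theta_t\omega,D(t,\omega,\gamma))&=S_t\gamma,\\
D(t,\theta_s\omega,S_s\gamma)&=D(s+t,\omega,\gamma).
\end{aligned}
\end{equation}
Define $\psi(0,\omega,x)=x$, and
$\psi(t,\omega,x)=D(t,\omega,C(\omega,x))$ for $t>0$.

The cocycle identity is trivial if $s=0$ or $t=0$. If $s,t>0$ and
$\gamma=C(\omega,x)$, then the two parts of \eqref{decode} give
$$
\psi(t,\theta_s\omega,\psi(s,\omega,x))
=D(t,\theta_s\omega,S_s\gamma)=D(s+t,\omega,\gamma)
=\psi(s+t,\omega,x).
$$
So $\psi$ is a cocycle.

Let $P$ be admissible and fix $t>0$ and $x$. Write
$y=\varphi(t,\omega,x)$ and $\gamma=\Gamma(\omega,x)$. By Lemma
\ref{reservoir} and \eqref{equivariant}, almost surely
$$
C(\omega,x)=\gamma\quad\text{and}\quad
C(\theta_t\omega,y)=\Gamma(\theta_t\omega,y)=S_t\gamma .
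$$
By \eqref{cocycle} and Fubini's theorem, almost surely
$$
\varphi(r,\theta_{t-r}\omega,\varphi(t-r,\omega,x))=y
\quad\text{for a.e. } r\in(0,t),
$$
and then $e(t,\omega,\gamma)=y$. Hence the first clause in the
definition of $D$ applies, and $\psi(t,\omega,x)=y$ a.s. For $t=0$
there is nothing to prove.

\medskip

Case 2: $\T$ is a group.

\medskip

Let $Y=L\sqcup X$, where $\T$ acts on $L$ by $S$ and trivially on $X$.
Let $\T$ act on $Z=Y\times\N$ through the first coordinate, and apply
Lemma \ref{reservoir} to $Z$. Define
\begin{gather*}
e(\omega,\gamma)=\int\varphi\bigl(t^{-1},\theta_t\omega,\gamma(t)\bigr)
\,dm(t),\\
Q_\omega=\{x\notin R_\omega: e(\omega,\Gamma(\omega,x))=x\}.
\end{gather*}
Let $j_\omega(x)=\Gamma(\omega,x)\in L$ for $x\in Q_\omega$, and let
$j_\omega(x)=x\in X$ for the other $x\notin R_\omega$. Then $j_\omega$
is injective. An element $\gamma\in L$ lies in its image exactly when
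$x=e(\omega,\gamma)$ belongs to $Q_\omega$ and
$\Gamma(\omega,x)=\gamma$, and in that case $j_\omega^{-1}(\gamma)=x$.
So Lemma \ref{rearrange} applies and yields bijections $C_\omega$. The
formula
$$
\psi(s,\omega,x)=C_{\theta_s\omega}^{-1}(s\cdot C_\omega(x))
$$
defines a cocycle, because $\T$ acts on $Z$.

Let $P$ be admissible, fix $s$ and $x$, and write
$y=\varphi(s,\omega,x)$. By \eqref{cocycle} and Fubini's theorem,
almost surely
$$
e(\theta_s\omega,S_s\Gamma(\omega,x))
=\int\varphi(t^{-1},\theta_{ts}\omega,\varphi(ts,\omega,x))\,dm(t)=y.
$$
Together with \eqref{equivariant} and Lemma \ref{reservoir}, this shows
that $y\in Q_{\theta_s\omega}$ a.s. Taking $s$ to be the identity gives
$x\in Q_\omega$ a.s. Therefore, almost surely,
$$
s\cdot C_\omega(x)=(S_s\Gamma(\omega,x),0)
=(\Gamma(\theta_s\omega,y),0)=C_{\theta_s\omega}(y),
$$
which says that $\psi(s,\omega,x)=y$.
\end{proof}

{\it Remark.} In Theorem \ref{mainthm1} the paths may really have to be
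changed at exceptional times, even when they are continuous. Let $w$ be
a coordinate of $\omega$. For $a\geq 0$ let
$$
b_t(a)=w(t)+\max\bigl(a,-\min_{r\leq t}w(r)\bigr)
$$
be reflected Brownian motion, which is a cocycle on $[0,\infty)$. Put
$\varphi(t,\omega,x)=b_t(x)$ for $x\geq0$ and
$\varphi(t,\omega,x)=-b_t(-x)$ for $x<0$. Since $b_s(a)>0$ a.s.\ for
each $s>0$, this is an adapted near-cocycle on $\R$. The paths from $1$
and $-1$ almost surely meet at $0$ and later separate, which two
trajectories of a cocycle cannot do.

\section{Preserving entire paths}

In this section $\theta$ is the Wiener shift, so $\theta_t$ has law $P$
and is independent of $\mathcal F_t$. Theorem \ref{mainthm2} will be
deduced from the following criterion, in which we write
$\xi^x_t=\varphi(t,\cdot,x)$.

\begin{theorem}\label{criterion}
Let $H$ be an infinite dimensional separable real Banach space with a
$C_0$-semigroup $(T_t)$. Let $\varphi$ be an adapted Borel near-cocycle
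on $H$, all of whose paths are continuous. Suppose there are
$\beta\in(0,1/2]$ and $p>1/\beta$ such that:
\begin{enumerate}[(a)]
\item $\E\sup_{t\leq1}\|\xi^0_t\|^p<\infty$, and for some $K$ and all
$x,y$,
$$
\E\sup_{t\leq1}\|\xi^x_t-\xi^y_t\|^p\leq K\|x-y\|^p;
$$
\item for all $x$ and $\tau$ there is $K_{x,\tau}$ such that for
$0\leq s\leq s'\leq t\leq\tau$,
$$
\E\|T_{t-s'}\xi^x_{s'}-T_{t-s}\xi^x_s\|^p\leq K_{x,\tau}(s'-s)^{p\beta}.
$$
\end{enumerate}
Then there is a Borel cocycle $\psi$, with all trajectories continuous
on $(0,\infty)$, such that $\psi(\cdot,\cdot,x)$ is indistinguishable
from $\xi^x$ for every $x$.
\end{theorem}

The proof has two parts. We find a shift-invariant Borel family of
paths which contains almost all solutions and in which two paths that
meet must coalesce. Initial points not served by this family are then
sent to a reservoir, which this time has to be missed by the solutions
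at all times. It will consist of a single moving point.

Let $\mathcal E=C([0,1],H)$, and let $\Sigma(\omega,y)\in\mathcal E$ be
the restriction of $\varphi(\cdot,\omega,y)$ to $[0,1]$. Fix increasing
finite algebras $\mathcal G_n$ generating the Borel sets of $\Omega$.
Let $\Sigma_n(\omega,y)$ be the average of $\Sigma(\cdot,y)$ over the
atom of $\mathcal G_n$ containing $\omega$, or $0$ if that atom is
null. By (a), $\Sigma_n$ is Borel and $\Sigma_n(\omega,\cdot)$ is
continuous for every $\omega$. For each $y$, the sequence
$\Sigma_n(\cdot,y)$ is an $\mathcal E$-valued martingale converging
a.s.\ to $\Sigma(\cdot,y)$. By Jensen's inequality,
\begin{equation}\label{jensen}
\E\|\Sigma_n(\cdot,y)-\Sigma_n(\cdot,y')\|^p\leq K\|y-y'\|^p.
\end{equation}

For $\gamma\in C([0,\infty),H)$ let $S_t\gamma=\gamma(t+\cdot)$. Norms
of paths are always taken in $\mathcal E$, after restricting to
$[0,1]$. For $h>0$ put
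$$
\Delta_h(t,\omega,\gamma)=\limsup_{n\to\infty}\;
\sup_{(t-h)^+\leq s\leq t}
\|\Sigma_n(\theta_t\omega,T_{t-s}\gamma(s))-S_t\gamma\|.
$$

\medskip

{\it Definition.} The pair $(\omega,\gamma)$ is {\it coherent} if for
every $\tau\in\N$,
$$
\lim_{k\to\infty}2^k\int_0^\tau\Delta_{2^{-k}}(t,\omega,\gamma)^p\,dt=0.
$$

\begin{lemma}\label{coherent}
\begin{enumerate}[(i)]
\item The set of coherent pairs is Borel.
\item If $(\omega,\gamma)$ is coherent, so is
$(\theta_r\omega,S_r\gamma)$ for every $r\geq0$.
\item If $(\omega,\gamma)$ and $(\omega,\gamma')$ are coherent and
$\gamma(0)=\gamma'(0)$, then $\gamma=\gamma'$.
\end{enumerate}
\end{lemma}

\begin{proof}
The expression under the supremum is continuous in $s$. So it suffices
to take $s=(t-qh)^+$ with $q\in[0,1]$ rational, and $\Delta_h$ is
Borel. This gives (i). Part (ii) follows from
$\Delta_h(t,\theta_r\omega,S_r\gamma)\leq\Delta_h(r+t,\omega,\gamma)$.

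For (iii), let $t\leq h$. Taking $s=0$ in the supremum, we get
$$
\|S_t\gamma-S_t\gamma'\|\leq
\Delta_h(t,\omega,\gamma)+\Delta_h(t,\omega,\gamma').
$$
By coherence, $h^{-1}\int_0^h\|S_t\gamma-S_t\gamma'\|^p\,dt\to0$ along
$h=2^{-k}$. By continuity of the paths the limit is
$\|\gamma-\gamma'\|^p$. Hence $\gamma=\gamma'$ on $[0,1]$, and by (ii)
we can repeat the argument at the times $1,2,\ldots$.
\end{proof}

\begin{lemma}\label{solutions}
For every $x$, the pair $(\omega,\xi^x(\omega))$ is a.s.\ coherent.
\end{lemma}

\begin{proof}
Write $\xi=\xi^x$. Fix $\tau$, a time $t\leq\tau$ and $h\leq1$. The
constants $K_i$ below do not depend on $t$, $h$ or $n$. For $s$ in the
interval $J=[(t-h)^+,t]$ let
$$
Y_s=T_{t-s}\xi_s,\qquad
V_{n,s}=\Sigma_n(\theta_t\omega,Y_s)-\Sigma_n(\theta_t\omega,Y_t),
\qquad M_n=\sup_{s\in J}\|V_{n,s}\|.
$$
The $Y_s$ are $\mathcal F_t$-measurable, hence independent of
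$\theta_t$. So \eqref{jensen} and (b) give
$$
\E\|V_{n,s}-V_{n,s'}\|^p\leq K\,\E\|Y_s-Y_{s'}\|^p
\leq K_1|s-s'|^{p\beta}.
$$
Now $V_{n,s}$ is continuous in $s$ and $V_{n,t}=0$. Chaining along the
dyadic subdivisions of $J$, and using $p\beta>1$, we obtain
$$
(\E M_n^p)^{1/p}\leq
\sum_{l\geq0}\bigl(2^lK_1(2^{-l}h)^{p\beta}\bigr)^{1/p}= K_2h^\beta .
$$
For each $s$, the sequence $(V_{n,s})_n$ is a martingale for the
filtration $\mathcal F_t\vee\theta_t^{-1}\mathcal G_n$. Hence $(M_n)$
is a submartingale, and Doob's inequality gives
$\E\sup_nM_n^p\leq K_3h^{p\beta}$.

Next, $Y_t=\xi_t$. By independence and Fubini's theorem,
$\Sigma_n(\theta_t\omega,\xi_t)$ converges a.s.\ to
$\Sigma(\theta_t\omega,\xi_t)$. This limit is a.s.\ the restriction of
$S_t\xi$ to $[0,1]$, by \eqref{cocycle} at rational times and
continuity of the paths. It follows that
$\Delta_h(t,\omega,\xi)\leq\sup_nM_n$ a.s. Integrating over $t$,
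$$
\E\sum_{k\geq0}2^k\int_0^\tau\Delta_{2^{-k}}(t,\omega,\xi)^p\,dt
\leq\tau K_3\sum_{k\geq0}2^{k(1-p\beta)}<\infty .
$$
So the terms of the series on the left tend to $0$ almost surely.
\end{proof}

\begin{lemma}\label{polar}
There is a continuous map $c:\Omega\to H$ such that for every $x$,
almost surely $\xi^x_t\neq c(\theta_t\omega)$ for all $t\geq0$.
\end{lemma}

\begin{proof}
Fix $\alpha\in(0,\beta-1/p)$ and an integer $d>1/\alpha$. Let $A$ be
the generator of $(T_t)$. The domain of $A^*$ separates the points of
$H$, so it contains linearly independent functionals $f_1,\ldots,f_d$.
The map $\pi=(f_1,\ldots,f_d):H\to\R^d$ is onto; let $\iota$ be a
linear right inverse. With $w$ a fixed coordinate of $\omega$, put
$$
\zeta(\omega)=(w(k)-w(k-1))_{1\leq k\leq d},\qquad c=\iota\circ\zeta .
$$
Fix $x$ and an integer $\tau$, and write $\xi=\xi^x$. It suffices to
show that $N_t=\pi\xi_t-\zeta(\theta_t\omega)$ a.s.\ has no zero in
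$[0,\tau]$.

For $s\leq t\leq\tau$ we have
$$
\pi\xi_t-\pi\xi_s=\pi(\xi_t-T_{t-s}\xi_s)+\pi(T_{t-s}\xi_s-\xi_s).
$$
By (b), the first term is $O((t-s)^\beta)$ in $L^p$, and
$\sup_{s\leq\tau}\E\|\xi_s\|^p<\infty$. The second term is at most a
constant times $(t-s)\|\xi_s\|$, because
$f_i(T_ry-y)=\int_0^r(A^*f_i)(T_vy)\,dv$. By Kolmogorov's criterion,
$\pi\xi$ is a.s.\ $\alpha$-H\"older on $[0,\tau]$. Since $\alpha<1/2$,
so is $N$.

For fixed $t$, the vector $\zeta(\theta_t\omega)$ is standard Gaussian
and independent of $\xi_t$. Therefore
$P(|N_t|\leq\varepsilon)\leq(2\varepsilon)^d$. Fix $\Lambda$. If $N$
has H\"older constant at most $\Lambda$ and has a zero in $[0,\tau]$,
then for every $n$ there is $k\leq n\tau$ with
$|N_{k/n}|\leq\Lambda n^{-\alpha}$. The probability of this is at most
$(n\tau+1)(2\Lambda n^{-\alpha})^d$, which tends to $0$. As $\Lambda$
was arbitrary, we are done.
\end{proof}

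\begin{proof}[Proof of Theorem \ref{criterion}]
Let $\mathcal K$ be the set of coherent pairs $(\omega,\gamma)$ such
that $\gamma(t)\neq c(\theta_t\omega)$ for all $t\geq0$. The last
condition is Borel, since both sides are continuous in $t$. By Lemma
\ref{coherent}, the set $\mathcal K$ is Borel, it is closed under
$(\omega,\gamma)\mapsto(\theta_r\omega,S_r\gamma)$, and the map
$(\omega,\gamma)\mapsto(\omega,\gamma(0))$ is injective on it. By the
Lusin--Souslin theorem \cite[15.2]{kechris}, the image $\mathcal D$ of
this map is Borel and the inverse
$(\omega,x)\mapsto(\omega,\gamma_{\omega,x})$ is Borel. Define
$\psi(0,\omega,x)=x$, and for $t>0$,
$$
\psi(t,\omega,x)=
\begin{cases}
\gamma_{\omega,x}(t) & \text{if } (\omega,x)\in\mathcal D,\\
c(\theta_t\omega) & \text{otherwise.}
\end{cases}
$$
If $(\omega,x)\in\mathcal D$ and $y=\gamma_{\omega,x}(s)$, then
$(\theta_s\omega,y)\in\mathcal D$ and
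$\gamma_{\theta_s\omega,y}=S_s\gamma_{\omega,x}$. On the other hand,
$(\theta_s\omega,c(\theta_s\omega))$ never belongs to $\mathcal D$. So
the cocycle identity holds in both cases, and all trajectories are
continuous on $(0,\infty)$. Finally, Lemmas \ref{solutions} and
\ref{polar} show that for each $x$ we have
$(\omega,\xi^x(\omega))\in\mathcal K$ a.s., and so
$\psi(\cdot,\omega,x)=\xi^x(\omega)$ a.s.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm2}]
Let $\beta=1/2-\delta$ and $p>1/\beta$. We use the standard
well-posedness theory for \eqref{spde}, which rests on the
factorization method; see \cite[Chapter 7]{dz} and \cite[\S 5.3]{dz2}.
For $s\geq0$ and $\mathcal F_s$-measurable $\eta\in L^p$, there is a
continuous adapted mild solution $\xi^{s,\eta}$ on $[s,\infty)$
starting from $\eta$. It is unique up to indistinguishability, and
$\xi^{s,\eta}=\xi^{s,\eta'}$ a.s.\ on the event $\{\eta=\eta'\}$. For
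every $\tau$ we have
\begin{equation}\label{standard}
\begin{aligned}
\E\sup_{s\leq t\leq s+\tau}\|\xi^{s,\eta}_t\|^p
&\leq K_\tau(1+\E\|\eta\|^p),\\
\E\sup_{s\leq t\leq s+\tau}\|\xi^{s,\eta}_t-\xi^{s,\eta'}_t\|^p
&\leq K_\tau\E\|\eta-\eta'\|^p.
\end{aligned}
\end{equation}

Choose Borel maps $q_n$ from $H$ to a countable dense set with
$\|q_n(x)-x\|\leq2^{-n}$. For each $q$ in that set fix a Borel
representative of $\xi^{0,q}$. Let $\varphi(\cdot,\omega,x)$ be the
locally uniform limit of $\xi^{0,q_n(x)}(\omega)$ if it exists, and the
constant path $x$ otherwise. Then $\varphi$ is Borel and has continuous
paths.

Let $\eta\in L^p$ be $\mathcal F_s$-measurable. Since $q_n(\eta)$ takes
countably many values,
$\xi^{0,q_n(\eta(\omega))}(\theta_s\omega)
=\xi^{s,q_n(\eta)}_{s+\cdot}(\omega)$ a.s. By \eqref{standard} the
errors made in replacing $\eta$ by $q_n(\eta)$ are summable in $L^p$,
so
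$$
\varphi(\cdot,\theta_s\omega,\eta(\omega))
=\xi^{s,\eta}_{s+\cdot}(\omega)\quad\text{a.s.}
$$
With $s=0$ and $\eta=x$, this shows that $\varphi(\cdot,\cdot,x)$ is
the mild solution $\xi^x$. With $\eta=\xi^x_s$, it shows by uniqueness
that $\varphi$ is a near-cocycle.

Condition (a) of Theorem \ref{criterion} follows from
\eqref{standard}. For (b), the mild form of the equation gives
$$
T_{t-s'}\xi^x_{s'}-T_{t-s}\xi^x_s
=\int_s^{s'}T_{t-r}F(\xi^x_r)\,dr+\int_s^{s'}T_{t-r}B(\xi^x_r)\,dW_r .
$$
The bound \eqref{hs} extends to times up to $\tau$ by the semigroup
law. By the Burkholder and Minkowski inequalities and
\eqref{standard}, the $L^p$-norm of the right-hand side is at most a
constant, depending on $x$ and $\tau$, times
$$
(s'-s)+\Bigl(\int_s^{s'}(t-r)^{-2\delta}\,dr\Bigr)^{1/2}.
$$
This is $O((s'-s)^\beta)$. So Theorem \ref{criterion} applies.
\end{proof}

\section{Open problems}

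The marker is used only to keep the reservoir out of the way of typical
points, and it can always be supplied by enlarging $\Omega$. We do not
know whether the enlargement is ever necessary.

\begin{problem}
Does every near-cocycle over a measure preserving semiflow have a
version which is a cocycle, on the same probability space?
\end{problem}

The example at the end of \S 2 fails to be strong Markov, while Theorem
\ref{criterion} relies on quantitative estimates. This leaves a gap
between the two.

\begin{problem}
Let $\varphi$ be an adapted near-cocycle over the Wiener shift with
continuous paths that depend continuously in probability on $x$. Is
there a Borel cocycle whose trajectory from each $x$ is
indistinguishable from that of $\varphi$?
\end{problem}

For each fixed $x$, the cocycles of Theorems \ref{mainthm1} and
\ref{mainthm2} are adapted, being versions of adapted processes. At
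exceptional pairs $(\omega,x)$, however, they use the future of the
noise.

\begin{problem}
In Theorem \ref{mainthm2}, can $\psi(t,\cdot,\cdot)$ be made
$\mathcal F_t\otimes\mathcal B(H)$-measurable for every $t$?
\end{problem}

Le Jan and Raimond \cite{ljr} also consider flows of Markov kernels. A
reservoir for these would have to respect mixtures, which ours does
not.

\begin{problem}
Does Corollary \ref{flows} hold for flows of kernels, with the
Chapman--Kolmogorov equation as the composition law?
\end{problem}

\begin{thebibliography}{99}

\bibitem{arnold}
L. Arnold, \emph{Random dynamical systems}, Springer, 1998.

\bibitem{as}
L. Arnold and M. Scheutzow, \emph{Perfect cocycles through stochastic
differential equations}, Probab. Theory Related Fields \textbf{101}
(1995), 65--88.

\bibitem{dz2}
G. Da Prato and J. Zabczyk, \emph{Ergodicity for infinite dimensional
systems}, Cambridge University Press, 1996.

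\bibitem{dz}
G. Da Prato and J. Zabczyk, \emph{Stochastic equations in infinite
dimensions}, 2nd ed., Cambridge University Press, 2014.

\bibitem{darling}
R. W. R. Darling, \emph{Constructing nonhomeomorphic stochastic flows},
Mem. Amer. Math. Soc. \textbf{70} (1987), no. 376.

\bibitem{flandoli}
F. Flandoli, \emph{Regularity theory and stochastic flows for parabolic
SPDEs}, Gordon and Breach, 1995.

\bibitem{gls}
M. J. Garrido-Atienza, K. Lu and B. Schmalfuss, \emph{Random dynamical
systems for stochastic evolution equations driven by multiplicative
fractional Brownian noise with Hurst parameters $H\in(1/3,1/2]$}, SIAM
J. Appl. Dyn. Syst. \textbf{15} (2016), 625--654.

\bibitem{grs}
M. Ghani Varzaneh, S. Riedel and M. Scheutzow, \emph{A dynamical theory
for singular stochastic delay differential equations I}, SIAM J. Appl.
Dyn. Syst. \textbf{21} (2022).

\bibitem{hn}
R. Hesse and A. Neam\c{t}u, \emph{Global solutions and random dynamical
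systems for rough evolution equations}, Discrete Contin. Dyn. Syst.
Ser. B \textbf{25} (2020), 2723--2748.

\bibitem{ks}
G. Kager and M. Scheutzow, \emph{Generation of one-sided random
dynamical systems by stochastic differential equations}, Electron. J.
Probab. \textbf{2} (1997), no. 8.

\bibitem{kechris}
A. S. Kechris, \emph{Classical descriptive set theory}, Springer, 1995.

\bibitem{ljr}
Y. Le Jan and O. Raimond, \emph{Flows, coalescence and noise}, Ann.
Probab. \textbf{32} (2004), 1247--1315.

\bibitem{mackey}
G. W. Mackey, \emph{Point realizations of transformation groups},
Illinois J. Math. \textbf{6} (1962), 327--335.

\bibitem{mzz}
S.-E. A. Mohammed, T. Zhang and H. Zhao, \emph{The stable manifold
theorem for semilinear stochastic evolution equations and stochastic
partial differential equations}, Mem. Amer. Math. Soc. \textbf{196}
(2008), no. 917.

\bibitem{rr}
O. Raimond and G. Riabov, \emph{Strong measurable continuous
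modifications of stochastic flows}, preprint, 2023.

\bibitem{riabov}
G. V. Riabov, \emph{Random dynamical systems generated by coalescing
stochastic flows on $\R$}, Stoch. Dyn. \textbf{18} (2018).

\bibitem{shaposhnikov}
A. V. Shaposhnikov, \emph{Some remarks on Davie's uniqueness theorem},
Proc. Edinb. Math. Soc. \textbf{59} (2016), 1019--1035.

\bibitem{tornquist}
A. T\"ornquist, \emph{On the pointwise implementation of near-actions},
arXiv:0909.3869.

\bibitem{walsh}
J. B. Walsh, \emph{The perfection of multiplicative functionals},
S\'eminaire de Probabilit\'es VI, Lecture Notes in Math. 258, Springer,
1972, 233--242.

\end{thebibliography}

\end{document}
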